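\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HL}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Inner functions with derivative in $H^p$]{Inner functions with derivative in $H^p$:\\ the whole range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30J05, 30J10; Secondary 30H10}
\keywords{Blaschke product, Hardy space, inner function, sublevel set}

\begin{abstract}
For every $p>0$, the inner functions with derivative in $H^p$ are described by their sublevel sets, and also by their zeros and singular measure. This extends a theorem of Gr\"ohn and Nicolau for $1/2<p<1$ and answers their two questions. At $p=1/2$ the description becomes a series over dyadic arcs. Below $1/2$, no series in the masses that the zeros give to dyadic sectors can provide a description.
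\end{abstract}

\maketitle

\section{Introduction and results}

Let $\D$ be the unit disc and $\T$ its boundary. We write $|E|$ for the normalized length of $E\subset\T$, $d\xi$ for the corresponding measure, and $\|\cdot\|_p$ for the quasinorm of $L^p(\T)$. A holomorphic function $f$ lies in the Hardy space $H^p$ if $\|f\|_{H^p}=\sup_{r<1}\|f(r\,\cdot)\|_p<\infty$. A bounded holomorphic function $\Theta$ is inner if its radial limits have modulus one a.e. Up to a constant, it is the product of a Blaschke product, whose zeros $\{z_n\}$ we list with multiplicity, and a singular factor $\exp\big(-\int_\T\frac{\eta+z}{\eta-z}\,d\mu(\eta)\big)$. Both factors are encoded in the measure
\[
\sigma=\sigma_\Theta=\sum_n(1-|z_n|)\,\delta_{z_n}+\mu .
\]

The problem of deciding when $\Theta'\in H^p$ goes back to Ahern and Clark \cite{AC}, who showed that only Blaschke products qualify if $p\ge1/2$. For $1/2<p<1$, Protas \cite{Pr} found the sufficient condition
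\begin{equation}\label{eq:protas}
\sum_n(1-|z_n|)^{1-p}<\infty,
\end{equation}
and characterizations were given by Ahern \cite{A} (through preimages), Cohn \cite{C1} (through Carleson contours) and Verbitski\u{\i} \cite{V} (through Besov norms). For $0<c<1$ and $\alpha>1$, put $\Omega_c=\{z\in\D:|\Theta(z)|<c\}$, $\Gamma_\alpha(\xi)=\{z\in\D:|z-\xi|<\alpha(1-|z|)\}$ and
\[
F_\alpha(\xi)=\sum_{z_n\in\Gamma_\alpha(\xi)}\frac1{1-|z_n|},\qquad \xi\in\T .
\]
Gr\"ohn and Nicolau \cite[Theorem 1]{GN} proved that, for $1/2<p<1$, a Blaschke product has derivative in $H^p$ if and only if either of the conditions
\begin{equation}\label{eq:GN}
\int_{\Omega_c}\frac{dm(z)}{(1-|z|)^{1+p}}<\infty,\qquad F_\alpha\in L^p(\T)
\end{equation}
holds, where $dm$ is area measure. Reijonen and Sugawa \cite{RS} carried the first condition over to weighted Bergman spaces.

For $p\le1/2$ these descriptions fail. Both conditions in \eqref{eq:GN} follow from \eqref{eq:protas}, but Pel\'aez \cite{Pe} constructed interpolating Blaschke products which satisfy \eqref{eq:protas} and have derivative outside $H^p$. For singular inner functions and $p<1/2$, Ivrii and Nicolau \cite{IN} related the problem to the area condition and to Beurling--Carleson sets. Bampouras and Nicolau \cite{BN} characterized $\log|\Theta'|\in L^p$ by means of M\"obius distortion. We know of no earlier counterpart of \eqref{eq:GN} for any $p\le1/2$.

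Our aim is to give one for all exponents and all inner functions. The letters $I,J,L$ stand for half-open dyadic arcs of $\T$, including $\T$ itself. Let
\[
Q(I)=\{r\xi:\xi\in I,\ 1-|I|<r\le1\},\qquad T(I)=\{z\in Q(I):|z|\le1-|I|/2\},
\]
with the origin added to $Q(\T)$ and $T(\T)$. The sets $T(I)$ partition $\D$. Let $h_c(I)$ be the length of the radial projection of $\Omega_c\cap Q(I)$ onto $\T$, and define
\[
\Lambda_c(\xi)=\sup_{I\ni\xi}\frac{h_c(I)}{|I|^2},\qquad
M(\xi)=\sup_{I\ni\xi}\frac{\sigma(Q(I))}{|I|^2}.
\]
On $\T$, $|\Theta'|$ denotes the modulus of the angular derivative, and is $\infty$ where none exists. The constants in $\lesssim$ and $\simeq$ depend only on the exponents, on $c$ and on $\alpha$, unless we say otherwise.

\begin{theorem}\label{thm:main}
Let $0<p<\infty$, $0<c<1$ and $\alpha>1$. For an inner function $\Theta$, the following are equivalent:
\begin{enumerate}
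\item[\rm(a)] $\Theta'\in H^p$;
\item[\rm(b)] $\Lambda_c\in L^p(\T)$;
\item[\rm(c)] $F_\alpha+M\in L^p(\T)$.
\end{enumerate}
Moreover, $\|\Theta'\|_{H^p}\simeq\|\Lambda_c\|_p\simeq\|F_\alpha+M\|_p$. In fact, there is $C=C(c)$ such that, for all $\lambda>0$,
\begin{gather}
\Lambda_c\le C|\Theta'|,\qquad \big|\{|\Theta'|>C\lambda\}\big|\le C\,\big|\{\Lambda_c>\lambda\}\big|,\label{eq:dist}\\
\|\min(|\Theta'|,\lambda)\|_p\simeq\|\min(F_\alpha+M,\lambda)\|_p .\label{eq:trunc}
\end{gather}
\end{theorem}

For instance, a singular inner function has derivative in $H^p$ exactly when $\sup_{I\ni\xi}\mu(I)/|I|^2$ is in $L^p$. The examples of Pel\'aez show that $M$ cannot be omitted from (c) when $p\le1/2$. Nor can $F_\alpha$ be omitted from the norm estimate. Indeed, if $B$ has $2^n|I|$ zeros in $T(I)$ for each $I$ with $|I|\ge2^{-n}$, and no others, then $M\le2^{n+1}$ while $|B'|\gtrsim n2^n$ on $\T$.

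Down to and including the critical exponent, the supremum in (b) can be replaced by a sum.

\begin{theorem}\label{thm:series}
Let $1/2\le p<\infty$ and $0<c<1$. Every inner function $\Theta$ satisfies
\begin{equation}\label{eq:series}
\|\Theta'\|_{H^p}^p\simeq\sum_I h_c(I)^p\,|I|^{1-2p}.
\end{equation}
In particular, $\Theta'\in H^{1/2}$ if and only if $\sum_I\sqrt{h_c(I)}<\infty$.
\end{theorem}

For $p>1/2$, condition \eqref{eq:protas} is also necessary for separated zeros, and for the preimages of most points \cite[Corollaries 2 and 4]{GN}. At $p=1/2$ its role is taken by
\begin{equation}\label{eq:half}
\sum_I\bigg(\sum_{z_n\in Q(I)}(1-|z_n|)\bigg)^{1/2}<\infty .
\end{equation}

\begin{corollary}\label{cor:half}
\begin{enumerate}
\item[\rm(a)] Let $B$ be a Blaschke product. If \eqref{eq:half} holds, then $B'\in H^{1/2}$. The converse holds if the zeros are separated in the pseudo-hyperbolic metric, or if $\sum_n(1-|z_n|)^{1/2}<\infty$, but not in general.
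\item[\rm(b)] A nonconstant inner function $\Theta$ has $\Theta'\in H^{1/2}$ if and only if, for some $a\in\D$, the function $\Theta_a=(a-\Theta)/(1-\overline a\Theta)$ is a Blaschke product whose zeros satisfy \eqref{eq:half}. In that case this holds for all $a$ outside a set of logarithmic capacity zero.
\end{enumerate}
\end{corollary}

One would like to have similar series for $p<1/2$. The next result shows that \eqref{eq:series} fails there. It also rules out every criterion of the form $\sum_I\Phi\big(|I|,\sigma(Q(I))\big)<\infty$, whatever the function $\Phi\ge0$, even for separated zeros.

\begin{theorem}\label{thm:no}
There are Blaschke products $B_1,B_2$ with separated zeros such that:
\begin{enumerate}
\item[\rm(a)] for each $n$, the lists $\big(\sigma_{B_1}(Q(I))\big)_{|I|=2^{-n}}$ and $\big(\sigma_{B_2}(Q(I))\big)_{|I|=2^{-n}}$ are permutations of each other;
\item[\rm(b)] $B_2$ has a finite angular derivative at no point of $\T$;
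\item[\rm(c)] $B_1'\in H^p$ for all $p<1/2$, although the series in \eqref{eq:series} diverges for $B_1$, for all $p$ and $c$.
\end{enumerate}
\end{theorem}

The estimates \eqref{eq:dist} and \eqref{eq:trunc} apply to other spaces as well.

\begin{corollary}\label{cor:N}
For an inner function $\Theta$, each of the conditions $\log^+\Lambda_c\in L^1(\T)$ and $\log^+(F_\alpha+M)\in L^1(\T)$ is equivalent to $\Theta'$ being in the Nevanlinna class.
\end{corollary}

In \cite[Section 5]{GN} it is asked whether $F_\alpha$ detects derivatives in the weak Hardy space $H^p_w$, and whether a function of this kind describes the Blaschke products in mixed norm Besov spaces. Both answers are affirmative. Below, $L^{p,q}$ is the Lorentz space.

\begin{corollary}\label{cor:Q}
Let $B$ be a Blaschke product.
\begin{enumerate}
\item[\rm(a)] If $1/2<p<\infty$ and $0<q\le\infty$, then $\||B'|\|_{L^{p,q}}\simeq\|F_\alpha\|_{L^{p,q}}$. In particular, $B'\in H^p_w$ if and only if $F_\alpha\in L^{p,\infty}$.
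\item[\rm(b)] If $0<s<1$, $0<p,q<\infty$ and $sp>1/2$, then
\begin{equation}\label{eq:besov}
\int_0^1\|B'(r\,\cdot)\|_p^q\,(1-r)^{(1-s)q-1}\,dr<\infty
\end{equation}
if and only if $F_\alpha\in L^{sp,sq}$.
\end{enumerate}
\end{corollary}

The case $q=p$ of (a) recovers the second condition in \eqref{eq:GN}. The space $H^1_w$ was treated in other terms in \cite{CN}. A version of (b) without the restriction $sp>1/2$ is given in \eqref{eq:allbesov}.

Let us indicate the ideas of the proofs and where they come from. On $\T$, $|\Theta'|$ is comparable to the potential of $\sigma$ for the kernel $|\xi-z|^{-2}$. We show that $\sigma$ may be replaced by the measure obtained by moving each point of $\T$ along its radius until it first meets $\overline{\Omega_c}$. This is a variant, with no contour construction, of Cohn's comparison of $\Theta$ with a Blaschke product built on a Carleson contour \cite{C1,C2}. We then compare potentials with maximal functions, in the spirit of Muckenhoupt and Wheeden \cite{MW}. For this we use the Fefferman--Stein treatment of the Marcinkiewicz integral \cite{FS} and a density argument from the theory of tent spaces \cite{CMS}. The relevance of tent spaces, through \cite{L}, was noted in \cite{GN}. The endpoint results rest on the counting estimate in Lemma~\ref{lem:count}.

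Section~\ref{sec:aux} contains four lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorems~\ref{thm:series} and~\ref{thm:no} in Section~\ref{sec:series}, and the corollaries in Section~\ref{sec:cor}. Section~\ref{sec:q} states two problems that remain.

\section{Auxiliary results}\label{sec:aux}

We use the following classical facts, see \cite[Theorem 2]{AC} and \cite[Lemma 6.1]{A}. For every $\xi\in\T$,
\begin{gather}
|\Theta'(\xi)|=\lim_{r\to1}\frac{1-|\Theta(r\xi)|}{1-r}=\int_{\overline\D}\frac{1+|z|}{|\xi-z|^2}\,d\sigma(z),\label{eq:AC}\\
|\Theta'(r\xi)|\le4|\Theta'(\xi)|,\qquad 0\le r<1.\label{eq:four}
\end{gather}
By \eqref{eq:four} and Fatou's lemma, $\Theta'$ is in $H^p$, in $H^p_w$ or in the Nevanlinna class if and only if $|\Theta'|\in L^p$, $|\Theta'|\in L^{p,\infty}$ or $\log^+|\Theta'|\in L^1$, respectively. Also, $\|\Theta'\|_{H^p}=\||\Theta'|\|_p$.

For a finite positive measure $\tau$ on $\overline\D$, set
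\[
K\tau(\xi)=\int\frac{d\tau(z)}{|\xi-z|^2},\quad
F\tau(\xi)=\int_{\Gamma_\alpha(\xi)}\frac{d\tau(z)}{(1-|z|)^2},\quad
M\tau(\xi)=\sup_{I\ni\xi}\frac{\tau(Q(I))}{|I|^2}.
\]
Then $F\sigma=F_\alpha$, $M\sigma=M$ and $K\sigma\simeq|\Theta'|$. Directly from the definitions,
\begin{equation}\label{eq:easy}
F\tau+M\tau\lesssim K\tau .
\end{equation}
The uncentered Hardy--Littlewood maximal operator, taken over all arcs, is denoted by $\HL$. For $z\in\D$, the arc $\Delta_z=\{\xi:z\in\Gamma_\alpha(\xi)\}$ has length comparable to $1-|z|$. It is centered at $z/|z|$ when $z\ne0$.

Let $E_c$ be the open set of those $\eta\in\T$ whose radius meets $\Omega_c$. For $\eta\in E_c$, put
\[
w_c(\eta)=\eta\,\sup\{r:r\eta\in\Omega_c\},
\]
and let $\nu_c$ be the image under $w_c$ of Lebesgue measure on $E_c$. Then $\nu_c(Q(I))=h_c(I)$, so that $\Lambda_c=M\nu_c$.

\begin{lemma}\label{lem:SP}
Let $0<b<c<1$ and $\kappa=(c-b)/(4\pi)$. If $|\Theta(r\xi)|\le b$, then $r\eta\in\Omega_c$ for all $\eta$ in the open arc of length $4\kappa(1-r)$ centered at $\xi$. If also $r\xi\in T(I)$, then $h_c(I)\ge\kappa|I|$.
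\end{lemma}

\begin{proof}
For the first claim, integrate the bound $|\Theta'|\le(1-r)^{-1}$ along the circle $|z|=r$. The second follows because $1-r\ge|I|/2$.
\end{proof}

\begin{lemma}\label{lem:nu}
For every inner function $\Theta$ and $0<c<1$,
\begin{equation}\label{eq:nu}
\frac{1-|\Theta(z)|^2}{1-|z|^2}\simeq\int\frac{d\nu_c(w)}{|1-\overline wz|^2},\qquad z\in\D .
\end{equation}
Consequently, $|\Theta'|\simeq K\nu_c$ at every point of $\T$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:nu} equals $\|k_z\|_{H^2}^2$, where $k_z(w)=(1-\overline{\Theta(z)}\Theta(w))/(1-\overline zw)$. On $\Omega_c$ we have $|k_z(w)|\ge(1-c)/|1-\overline zw|$. Hence
\[
\sup_{r<1}|k_z(r\eta)|\ge\frac{1-c}{|1-\overline z\,w_c(\eta)|},\qquad\eta\in E_c .
\]
The radial maximal theorem for $H^2$ now gives $\gtrsim$ in \eqref{eq:nu}.

For the opposite estimate, consider
\[
u(z)=\int\frac{1-|z|^2}{|1-\overline wz|^2}\,d\nu_c(w).
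\]
If $|w|=1$, the integrand is a Poisson kernel. If $|w|<1$, it is a positive multiple of $1-|(z-w)/(1-\overline wz)|^2$. So $u$ is continuous, nonnegative and superharmonic in $\D$. Suppose that $|\Theta(z)|\le c/2$. Lemma~\ref{lem:SP} gives an arc of points $\eta$, of length comparable to $1-|z|$, on which $|w_c(\eta)|\ge|z|$ and $|1-\overline{w_c(\eta)}z|\lesssim1-|z|$. Thus $u(z)\gtrsim1$, and we may fix $A=A(c)$ such that $Au>\log(2/c)$ on $\{|\Theta|\le c/2\}$.

Let $v=(\log|\Theta|^{-1}-Au)^+$ on $\{|\Theta|>c/2\}$, and $v=0$ elsewhere. This function vanishes near every point where $|\Theta|\le c/2$, so it is subharmonic in $\D$. It is bounded, and has radial limit zero a.e.\ because $\Theta$ is inner. Therefore $v\equiv0$. It follows that $1-|\Theta|\lesssim u$ throughout $\D$, which proves \eqref{eq:nu}.

Finally, take $z=r\xi$ and let $r\to1$. Since $|1-\overline wr\xi|\ge|\xi-w|/2$, the integral in \eqref{eq:nu} tends to $K\nu_c(\xi)$, whether this is finite or not. Now apply \eqref{eq:AC}.
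\end{proof}

\begin{lemma}\label{lem:tail}
Let $\{L\}$ be disjoint dyadic arcs with $\tau(Q(L))\le4\lambda|L|^2$, and let $\tau_1$ be the restriction of $\tau$ to $\bigcup Q(L)$. Then, for every $g\ge0$,
\[
\int_\T\min(K\tau_1,\lambda)\,g\lesssim\lambda\int_{\bigcup L}\HL g .
\]
In particular, $|\{K\tau_1\ge\lambda\}|\lesssim\sum|L|$.
\end{lemma}

\begin{proof}
Let $\xi_L$ be the center of $L$. If $|\xi-\xi_L|\ge10|L|$, the mass in $Q(L)$ contributes $O(\lambda|L|^2|\xi-\xi_L|^{-2})$ to $K\tau_1(\xi)$. Since $x\mapsto\min(x,\lambda)$ is subadditive,
\[
\min(K\tau_1(\xi),\lambda)\lesssim\lambda\sum_L\frac{|L|^2}{(|L|+|\xi-\xi_L|)^2}.
\]
The integral of the $L$-th fraction against $g$ is $O(|L|\inf_L\HL g)$. This proves the first claim, and $g=1$ gives the second.
\end{proof}

\begin{lemma}\label{lem:count}
Fix $I$ and $\lambda>0$. Let $W$ be the union of the sectors $Q(J)$ with $J\subset I$ and $\tau(Q(J))\ge\lambda|J|^2$. Then
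\[
\min\Big(|I|,\ \tfrac12\sqrt{\tau(W)/\lambda}\Big)\le\big|\{\xi\in I:M\tau(\xi)\ge\lambda\}\big| .
\]
\end{lemma}

\begin{proof}
Let $\{L\}$ be the maximal arcs among these $J$. On each of them $M\tau\ge\lambda$, so we are done if $I$ is one of them. Otherwise, comparison with the parent of $L$ gives $\tau(Q(L))\le4\lambda|L|^2$. Hence $\tau(W)\le4\lambda\sum|L|^2\le4\lambda\big(\sum|L|\big)^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It is enough to prove \eqref{eq:dist} and \eqref{eq:trunc}. The equivalences and the norm estimates then follow by integrating \eqref{eq:dist} and by letting $\lambda\to\infty$ in \eqref{eq:trunc}.

\subsection*{Proof of \eqref{eq:dist}}
By \eqref{eq:easy} and Lemma~\ref{lem:nu}, $\Lambda_c=M\nu_c\lesssim|\Theta'|$. For the second estimate we may assume that $\{\Lambda_c>\lambda\}\ne\T$. This set is the union of the maximal arcs $L$ with $h_c(L)>\lambda|L|^2$. Each $L$ has a parent, so $h_c(L)\le4\lambda|L|^2$.

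Take $\tau=\nu_{c/2}$, and note that $\tau(Q(L))\le h_c(L)$. Write $\tau=\tau_1+\tau_2$, where $\tau_1$ is the restriction to $\bigcup Q(L)$. Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:bad}
|\{K\tau_1\ge\lambda\}|\lesssim|\{\Lambda_c>\lambda\}| .
\end{equation}
Suppose that $\eta\in E_{c/2}$ and $w_{c/2}(\eta)\notin\bigcup Q(L)$. If $r\eta\in\Omega_{c/2}\cap T(I)$, then $w_{c/2}(\eta)\in Q(I)$, so $I$ lies in no $L$. By Lemma~\ref{lem:SP}, $\kappa|I|\le h_c(I)\le\lambda|I|^2$ with $\kappa=c/(8\pi)$, and so $1-r\ge\kappa/(2\lambda)$. Taking the supremum in $r$, we get $1-|w_{c/2}(\eta)|\ge\kappa/(2\lambda)$. Therefore
\[
K\tau_2(\xi)\lesssim\int_\T\frac{d\eta}{(|\xi-\eta|+\kappa/\lambda)^2}\lesssim\lambda,\qquad\xi\in\T .
\]
Lemma~\ref{lem:nu} now yields $|\Theta'|\lesssim K\tau_1+\lambda$, and \eqref{eq:bad} completes the proof.

\subsection*{Proof of \eqref{eq:trunc}}
We prove more generally that, for every finite positive measure $\tau$ on $\overline\D$,
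\begin{equation}\label{eq:gen}
\|\min(K\tau,\lambda)\|_p\simeq\|\min(G,\lambda)\|_p,\qquad G=F\tau+M\tau .
\end{equation}
By \eqref{eq:easy}, only $\lesssim$ needs proof. In Steps 1 and 2 we assume that $p\ge1$.

\subsubsection*{Step 1}
Choose $\gamma=\gamma(\alpha)\in(0,1)$ so small that, whenever $z\in T(I)$, some arc $\Delta\supset I\cup\Delta_z$ satisfies $2\gamma|\Delta|\le|\Delta_z|$. Put
\[
O=\{G>\lambda\},\qquad U=\{\HL\chi_O>\gamma\}.
\]
Then $|U|\lesssim|O|$, and hence
\begin{equation}\label{eq:U}
\lambda|U|^{1/p}\lesssim\|\min(G,\lambda)\|_p .
\end{equation}
If $U=\T$, this already gives \eqref{eq:gen}. Otherwise, let $\{L\}$ be the maximal dyadic arcs contained in $U$. Split $\tau=\tau_1+\tau_2$, where $\tau_1$ is the restriction to $\bigcup Q(L)$.

An arc contained in $O$ is also contained in $U$. So if $I\not\subset U$, then $I$ has a point where $M\tau\le\lambda$, and
\begin{equation}\label{eq:light}
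\tau(Q(I))\le\lambda|I|^2 .
\end{equation}
Applied to the parent of $L$, this gives $\tau(Q(L))\le4\lambda|L|^2$. By Lemma~\ref{lem:tail}, H\"older's inequality and \eqref{eq:U},
\begin{equation}\label{eq:t1}
\int\min(K\tau_1,\lambda)\,g\lesssim\|\min(G,\lambda)\|_p\,\|\HL g\|_{p'},\qquad g\ge0,
\end{equation}
where $p'$ is the conjugate exponent.

\subsubsection*{Step 2}
For each $n$, the set $\T\setminus\bigcup L$ is covered by at most $2^n$ arcs of length $2^{-n}$ satisfying \eqref{eq:light}. Thus $\tau_2(\T)\le\lambda2^{-n}$ for all $n$, and $\tau_2$ is carried by $\D$.

Let $z\in T(I)$ lie outside $\bigcup Q(L)$. Then $I\not\subset U$, so the arc $\Delta$ of Step 1 satisfies $|\Delta\cap O|\le\gamma|\Delta|\le|\Delta_z|/2$. Hence $|\Delta_z\setminus O|\gtrsim1-|z|$. The nontangential bound for Poisson integrals gives
\[
\int_\T\frac{g(\xi)}{|\xi-z|^2}\,d\xi\lesssim\frac{\inf_{\Delta_z}\HL g}{1-|z|}\lesssim\frac1{(1-|z|)^2}\int_{\Delta_z\setminus O}\HL g .
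\]
Integrating with respect to $\tau_2$, we find
\begin{equation}\label{eq:t2}
\int g\,K\tau_2\lesssim\int_{\T\setminus O}F\tau\cdot\HL g\le\|\min(G,\lambda)\|_p\,\|\HL g\|_{p'} .
\end{equation}
Since $1<p'\le\infty$, we have $\|\HL g\|_{p'}\lesssim\|g\|_{p'}$. So \eqref{eq:t1}, \eqref{eq:t2} and duality prove \eqref{eq:gen} for $p\ge1$.

\subsubsection*{Step 3}
If $0<p<1$ and $0\le x\le\infty$, then
\[
\min(x,\lambda)^p=p\lambda^{p-1}\min(x,\lambda)+p(1-p)\int_0^\lambda\min(x,t)\,t^{p-2}\,dt .
\]
By Fubini's theorem, \eqref{eq:gen} for this $p$ follows from the case $p=1$, used at all levels $t\le\lambda$. Theorem~\ref{thm:main} is proved. \qed

\section{Proofs of Theorems~\ref{thm:series} and~\ref{thm:no}}\label{sec:series}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Since $\Lambda_c^p\le\sum_Ih_c(I)^p|I|^{-2p}\chi_I$, Theorem~\ref{thm:main} gives $\lesssim$ in \eqref{eq:series}.

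For the converse, let $c'=(1+c)/2$ and $\kappa=(c'-c)/(4\pi)$. Fix $I$, and apply Lemma~\ref{lem:count} with $\tau=\nu_{c'}$ and $\lambda=\kappa/|I|$. If $r\eta\in\Omega_c\cap Q(I)$, then $r\eta\in T(J)$ for some $J\subset I$. By Lemma~\ref{lem:SP}, $\tau(Q(J))\ge\kappa|J|\ge\lambda|J|^2$, and so $w_{c'}(\eta)\in Q(J)\subset W$. This shows that $\tau(W)\ge h_c(I)$. As $h_c(I)\le|I|$ and $\kappa<1/4$, we obtain
\[
\sqrt{|I|\,h_c(I)}\le\big|\{\xi\in I:\Lambda_{c'}(\xi)\ge\kappa/|I|\}\big| .
\]
Because $p\ge1/2$ and $h_c(I)\le|I|$, we also have $h_c(I)^p|I|^{1-2p}\le|I|^{-p}\sqrt{|I|\,h_c(I)}$. Summing one generation at a time,
\[
\sum_Ih_c(I)^p|I|^{1-2p}\le\sum_{n\ge0}2^{np}\,|\{\Lambda_{c'}\ge\kappa2^n\}|\lesssim\|\Lambda_{c'}\|_p^p\simeq\|\Theta'\|_{H^p}^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $\ell_1=1/2$, $d_k=2^{-k}\ell_k$ and $\ell_{k+1}=d_k^2/2$. For $2^j\le k<2^{j+1}$ we choose a dyadic arc $A_k$ of length $2^{-j}$; note that $|A_k|\ge\ell_k$. For $B_1$, these $2^j$ arcs all equal one arc $A^j$. For $B_2$, they are the $2^j$ distinct dyadic arcs of that length.

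We call $1-|z|$ the depth of $z$. In both products, the zeros of stage $k$ are the following:
\begin{enumerate}
\item[(i)] one of depth $d_k^2$ over the center of each $J\subset A_k$ with $|J|=d_k$;
\item[(ii)] one of depth $\ell_kd_k$ over the center of each $L\not\subset A_k$ with $|L|=\ell_k$.
\end{enumerate}
Stage $k$ gives mass $\ell_kd_k$ to every $Q(L)$ with $|L|=\ell_k$. Its total mass is $d_k$, so the Blaschke condition holds. Zeros of stage $k$ have depths in $[2\ell_{k+1},d_k/2]$, and their arguments differ by at least $2\pi d_k$. Hence each of the two sequences is separated.

(a) Stage $k$ gives $Q(I)$ the mass $d_k|I|$ if $|I|\ge\ell_k$, and no mass if $|I|\le\ell_{k+1}$. So for a given length $|I|$, only a stage with $\ell_{k+1}<|I|<\ell_k$ can contribute an amount that depends on the position of $I$, and there is at most one such stage. Its zeros for $B_2$ are those for $B_1$, rotated through a multiple of $2\pi|A_k|$. This rotation permutes the dyadic arcs of length $|I|$.

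(b) At each $\xi\in A_k$, the nearest zero of type (i) contributes $\gtrsim1$ to \eqref{eq:AC}. For $B_2$, every point lies in infinitely many $A_k$.

(c) Let $X_k$ and $Y_k$ be the sets of centers of all dyadic arcs of lengths $\ell_k$ and $d_k$, respectively. Put
\[
f_k(\xi)=\frac{\ell_k^2}{\dist(\xi,X_k)^2},\qquad g_k(\xi)=\frac{d_k^2}{\dist(\xi,Y_k)^2}.
\]
Summing over these equally spaced points, we see that the zeros of type (ii) contribute $O(2^{-k}f_k)$ to $|B_1'|$, and those of type (i) contribute $O(g_k)$. The latter have total mass $d_k|A_k|$. So outside the concentric triple $3A_k$ they contribute only $O(d_k/|A_k|)=O(2^{-k})$. Therefore
\[
|B_1'|\lesssim1+\sum_k2^{-k}f_k+\sum_j\chi_{3A^j}\sum_{2^j\le k<2^{j+1}}g_k .
\]
Fix $p<q<1/2$. Then $\int_\T f_k^p\lesssim1$, and $\int_{3A^j}g_k^q\lesssim2^{-j}$ for $2^j\le k<2^{j+1}$. By H\"older's inequality and the subadditivity of $x^q$,
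\[
\int_{3A^j}\Big(\sum_{2^j\le k<2^{j+1}}g_k\Big)^p\le|3A^j|^{1-p/q}\Big(\sum_{2^j\le k<2^{j+1}}\int_{3A^j}g_k^q\Big)^{p/q}\lesssim2^{-j(1-p/q)} .
\]
This is summable in $j$, so $B_1'\in H^p$.

Finally, each arc $J$ in (i) contains an arc $J'$ of length $2d_k^2$ with a zero in $T(J')$. By Lemma~\ref{lem:SP}, $h_c(J)\ge h_c(J')\gtrsim|J|^2$. The series in \eqref{eq:series} is thus bounded below by a multiple of $\sum_k|A_k|=\infty$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
(a) The zeros in $T(I)$ contribute at most $4\sigma(Q(I))/|I|^2$ to $F_\alpha$, and only on an arc of length $O(|I|)$. Also, $M^{1/2}\le\sum_I\sigma(Q(I))^{1/2}|I|^{-1}\chi_I$. Hence $\int(F_\alpha+M)^{1/2}\lesssim\sum_I\sigma(Q(I))^{1/2}$, and \eqref{eq:half} implies $B'\in H^{1/2}$ by Theorem~\ref{thm:main}.

Conversely, let $B'\in H^{1/2}$. Every zero in $Q(I)$ lies in some $T(J)$ with $J\subset I$, and then $\sigma(Q(J))\ge|J|/2\ge|J|^2/(2|I|)$. So Lemma~\ref{lem:count}, with $\tau=\sigma$ and $\lambda=1/(2|I|)$, applies with $\tau(W)=\sigma(Q(I))$. Summing by generations, we get
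\begin{equation}\label{eq:cap}
\sum_I\min\big(|I|,\sigma(Q(I))\big)^{1/2}\lesssim\sum_{n\ge0}2^{n/2}|\{M\ge2^{n-1}\}|\lesssim\int_\T M^{1/2}<\infty .
\end{equation}
The arcs with $\sigma(Q(I))>|I|$ contribute to \eqref{eq:half} at most
\[
\sum_I\frac{\sigma(Q(I))}{|I|^{1/2}}=\sum_n(1-|z_n|)\sum_{I:\,z_n\in Q(I)}|I|^{-1/2}\lesssim\sum_n(1-|z_n|)^{1/2}.
\]
So \eqref{eq:half} holds if the last sum is finite. If the zeros are separated, the number of zeros in $T(I)$ is bounded, and that sum is finite by \eqref{eq:cap}.

To see that the converse fails in general, let $j\ge1$, $N=2^{4^j}$ and $\varepsilon=2^{-j}/N$. Take a dyadic arc $A$ of length $8^{-N}$. For each $J\subset A$ with $|J|>2^{-N}|A|$, place a zero of depth $|J|/N$ over the center of $J$, with multiplicity $\varepsilon^2N|J|/|A|^2$, which is an integer. The resulting finite Blaschke product $b_j$ has degree $\|b_j'\|_1=\varepsilon^2N^2/|A|$, and its measure has total mass at most $2\varepsilon^2$. We use the Cauchy--Schwarz inequality on $3A$, and the bound $|b_j'(\xi)|\lesssim\varepsilon^2/\dist(\xi,A)^2$ off $3A$. This gives
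\[
\int_\T|b_j'|^{1/2}\lesssim\varepsilon N+\varepsilon\log(1/|A|)\lesssim2^{-j}.
\]
For each $J$ as above, $4^j-1$ dyadic arcs $I$ begin at the center of $J$ and satisfy $|J|/N<|I|\le|J|/2$. They are different for different $J$, and each has $\sigma_{b_j}(Q(I))^{1/2}\ge\varepsilon|J|/|A|$. So the series \eqref{eq:half} for $b_j$ is at least $\varepsilon N(4^j-1)\ge2^{j-1}$. The Blaschke product formed with the zeros of all the $b_j$ violates \eqref{eq:half}, and has derivative in $H^{1/2}$ by \eqref{eq:AC}.

(b) We have $|\Theta_a'|\simeq|\Theta'|$, with constants depending on $a$. So sufficiency follows from (a). If $\Theta'\in H^{1/2}$, then \eqref{eq:four} and the Schwarz--Pick lemma give
\[
\int_\D\frac{|\Theta'(z)|}{(1-|z|)^{1/2}}\,dm(z)\lesssim\int_\T\int_0^1\min\big(|\Theta'(\xi)|,1/t\big)\,\frac{dt}{t^{1/2}}\,d\xi\lesssim\int_\T|\Theta'|^{1/2}<\infty .
\]
When the integral on the left is finite, the zeros $z_n(a)$ of $\Theta_a$ satisfy $\sum_n(1-|z_n(a)|)^{1/2}<\infty$ for all $a$ outside a set of logarithmic capacity zero. This is \cite[Theorem 3]{RS} with $p=1$ and $\omega(r)=(1-r)^{-1/2}$; see also \cite{A}. By Frostman's theorem, $\Theta_a$ is a Blaschke product for all $a$ outside another such set. Now apply (a) to $\Theta_a$.
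\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:N}]
For $\Lambda_c$, use \eqref{eq:dist}. For $F_\alpha+M$, combine \eqref{eq:trunc} for $p=1$ with the identity $\log(1+x)=\int_0^\infty\min(x,t)(1+t)^{-2}\,dt$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
For $f\ge0$, $0<p<\beta<\infty$ and $0<q\le\infty$, we have
\begin{equation}\label{eq:lor}
\|f\|_{L^{p,q}}\simeq\bigg\|\Big(\lambda^{p-\beta}\int_\T\min(f,\lambda)^\beta\Big)^{1/p}\bigg\|_{L^q((0,\infty),\,d\lambda/\lambda)} .
\end{equation}
This follows from $\int\min(f,\lambda)^\beta=\beta\int_0^\lambda t^{\beta-1}|\{f>t\}|\,dt$ and Hardy's inequality, which holds for all $q>0$ because the distribution function is monotone.

(a) By \eqref{eq:trunc} and \eqref{eq:lor}, $\||B'|\|_{L^{p,q}}\simeq\|F_\alpha+M\|_{L^{p,q}}$. It remains to bound $M$ by $F_\alpha$. Given $I$, let $\Delta\supset I$ be an arc of length $O(|I|)$ which contains $\Delta_{z_n}$ for all $z_n\in Q(I)$. Since $\sqrt{F_\alpha(\xi)F_\alpha(\eta)}\ge\min(F_\alpha(\xi),F_\alpha(\eta))$,
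\[
\Big(\int_\Delta F_\alpha^{1/2}\Big)^2\ge\int_\Delta\int_\Delta\sum_{n:\ \xi,\eta\in\Delta_{z_n}}\frac{d\xi\,d\eta}{1-|z_n|}\ge\sum_{z_n\in Q(I)}\frac{|\Delta_{z_n}|^2}{1-|z_n|}\gtrsim\sigma(Q(I)).
\]
Thus $M\lesssim\big(\HL(F_\alpha^{1/2})\big)^2$. As $2p>1$, the operator $\HL$ is bounded on $L^{2p,2q}$, and (a) follows.

(b) For an inner function $\Theta$, let $D(t)=\int_\T(1-|\Theta((1-t)\xi)|)^p\,d\xi$. For all $0<s<1$ and $0<p,q<\infty$, condition \eqref{eq:besov} for $\Theta$ is equivalent to
\begin{equation}\label{eq:D}
\int_0^1\big(t^{-sp}D(t)\big)^{q/p}\,\frac{dt}t<\infty ;
\end{equation}
see \cite[Lemma B]{RS}, with $\omega(r)=(1-r)^{(1-s)q-1}$. Estimating $\Theta$ factor by factor, we also have
\begin{equation}\label{eq:V}
1-e^{-V(z)}\le1-|\Theta(z)|^2\le V(z),\quad V(z)=(1-|z|^2)\int\frac{1+|w|}{|1-\overline wz|^2}\,d\sigma(w).
\end{equation}

Now let $\Theta=B$. If $F_\alpha\in L^{sp,sq}$, then $|B'|\in L^{sp,sq}$ by (a). By \eqref{eq:four}, $D(t)\lesssim t^p\int\min(|B'|,1/t)^p$. So \eqref{eq:lor}, with $(sp,sq,p)$ in place of $(p,q,\beta)$, gives \eqref{eq:D}.

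Conversely, let $0<t\le1$ and $F_\alpha(\xi)>1/t$. If $\Gamma_\alpha(\xi)$ contains a zero of depth less than $t$, let $\delta$ be the depth of one such zero. Otherwise let $\delta=t$. In both cases, for $\delta/2\le x\le\delta$,
\[
V((1-x)\xi)\gtrsim x\sum_{z_n\in\Gamma_\alpha(\xi),\ 1-|z_n|\ge x}\frac1{1-|z_n|}\ge\frac12 .
\]
By \eqref{eq:V}, $\int_0^t(1-|B((1-x)\xi)|)^p\,dx/x\gtrsim1$. Integration in $\xi$ yields
\[
|\{F_\alpha>1/t\}|\lesssim\int_0^tD(x)\,\frac{dx}x .
\]
By the Schwarz--Pick lemma, $D(x)\simeq D(t)$ for $t/2\le x\le t$. Hence the discrete Hardy inequality and \eqref{eq:D} give $\int_0^1(t^{-sp}|\{F_\alpha>1/t\}|)^{q/p}\,dt/t<\infty$. This means that $F_\alpha\in L^{sp,sq}$.
\end{proof}

The same tools cover $sp\le1/2$ and arbitrary inner functions. Let $\sigma_t$ be obtained from $\sigma$ by moving all the mass in $|z|>1-t$ radially onto the circle $|z|=1-t$. Since $|1-\overline w(1-t)\xi|\simeq t+|\xi-w|$, estimate \eqref{eq:V} gives $1-|\Theta((1-t)\xi)|\simeq\min(1,tK\sigma_t(\xi))$. By \eqref{eq:gen} and \eqref{eq:D}, for all $0<s<1$ and $0<p,q<\infty$, the function $\Theta$ satisfies \eqref{eq:besov} if and only if
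\begin{equation}\label{eq:allbesov}
\int_0^1\big\|\min\big(1,\,t(F\sigma_t+M\sigma_t)\big)\big\|_p^q\,\frac{dt}{t^{1+sq}}<\infty .
\end{equation}

\section{Questions}\label{sec:q}

Two related problems are not treated here. First, let $0<p<1/2$. For which closed null sets $E\subset\T$ does every singular inner function with measure supported on $E$ have derivative in $H^p$? A sufficient condition with a sharp exponent is given in \cite{IN}. Theorem~\ref{thm:main} reduces the question to whether $M\mu\in L^p$ for all finite measures $\mu$ on $E$.

Second, our proofs rely on the positivity of the kernel in \eqref{eq:AC}. Is there an analogue of Theorem~\ref{thm:main}, valid for all $p>0$, for the condition $\Theta^{(k)}\in H^p$ with $k\ge2$?

\end{document}
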